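\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\avg}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity and Generic Discontinuity of Boundary Layers]{Rigidity and Generic Discontinuity for Nonlinear Divergence Form Boundary Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For periodic nonlinear divergence form equations with oscillating Dirichlet data, we prove that the effective boundary condition is continuous for all data if and only if the homogenized operator is linear. We identify exactly the rational directions at which it is continuous for generic data. In every dimension $d\ge2$ there are no such directions for an open dense set of operators. This confirms a prediction of Feldman and Zhang.
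\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, $n\in S^{d-1}$, $s\in\R$ and $\varphi\in C(\T^d)$, where $\T^d=\R^d/\Z^d$. The subject of this paper is the bounded solution of the boundary layer problem
\begin{equation}\label{cell}
\left\{\begin{aligned}
&-\nabla\cdot a(y,\nabla v)=0&&\text{in }\{y\cdot n>s\},\\
&v=\varphi&&\text{on }\{y\cdot n=s\}.
\end{aligned}\right.
\end{equation}
The operator $a:\T^d\times\R^d\to\R^d$ is $C^1$ in $y$, with $|D_ya|\le C|p|$, and for some $0<\lambda\le\Lambda$ it satisfies
\begin{equation}\label{hyp}
\begin{gathered}
(a(y,p)-a(y,p'))\cdot(p-p')\ge\lambda|p-p'|^2,\qquad |a(y,p)-a(y,p')|\le\Lambda|p-p'|,\\
a(y,tp)=t\,a(y,p)\quad\text{for }t\ge0.
\end{gathered}
\end{equation}
These are the assumptions of Feldman and Zhang \cite{FZ}. When $n$ is irrational, that is $n\notin\R\Z^d$, the solution tends to a constant $\varphi_*(n)$ as $y\cdot n\to\infty$, and this \emph{boundary layer limit} does not depend on $s$. We call $\varphi_*$ continuous at a rational direction if it has a limit there along irrational directions.

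The function $\varphi_*$ is the effective Dirichlet condition, as a function of the inner normal, for the equation $-\nabla\cdot a(x/\e,\nabla u^\e)=0$ with boundary values $\varphi(x/\e)$. For linear systems this homogenization problem was solved by G\'erard-Varet and Masmoudi \cite{GVM}, see also \cite{Pr,AKMP}. In that case $\varphi_*$ is continuous \cite{FZ}, and Shen and Zhuge \cite{SZ} proved that it belongs to $W^{1,p}$ for all $p<\infty$.

Much less is known for nonlinear equations. Building on work of Choi and Kim \cite{CK} and Feldman and Kim \cite{FK} in non-divergence form, Feldman and Zhang showed that the directional limits of $\varphi_*$ at a rational direction are given by a two-dimensional problem for the homogenized operator $a^0$. They used this to exhibit, for $d\ge3$, one operator with a discontinuity at one direction, and they predicted that discontinuity holds for generic operators and data. We determine when the directional limits agree. The first consequence is a dichotomy. For $0\le\beta<1$ let $c^\beta$ be the closure of $C^\infty(\T^d)$ in $C^{0,\beta}(\T^d)$, with $c^0=C(\T^d)$.

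\begin{thm}\label{main1}
Let $d\ge2$ and $0\le\beta<1$.
\begin{enumerate}[$(i)$]
\item If $a^0$ is linear, then $\varphi_*$ extends continuously to $S^{d-1}$ for every $\varphi\in C(\T^d)$.
\item If $a^0$ is not linear, there is a closed set $\cC(a^0)\subset S^{d-1}$ of measure zero, finite when $d=2$, with the following property. For a residual set of $\varphi\in c^\beta$, the function $\varphi_*$ is discontinuous at every rational direction outside $\cC(a^0)$.
\end{enumerate}
\end{thm}

The set $\cC(a^0)$ is explicit. A \emph{planar operator} is a map $b=(b_1,b_2):\R^2\to\R^2$ satisfying \eqref{hyp} for some $\lambda,\Lambda$. We write its argument as $P=(p,q)$ and put $P^\perp=(-q,p)$. Two planar operators are \emph{equivalent}, $b\sim\tilde b$, if
\begin{equation}\label{equiv}
S^T\tilde b(SP)=\mu\,b(P)+kP^\perp\quad\text{for all }P,\qquad S=\begin{pmatrix}1&0\\ s&t\end{pmatrix},
\end{equation}
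for some $\mu,t>0$ and $s,k\in\R$. The two equations then differ only by a linear change of variables which fixes the boundary of the half-plane. For orthogonal unit vectors $n,\eta\in\R^d$ define the planar operator
\[
b_{n,\eta}(p,q)=\big(a^0(p\eta+qn)\cdot\eta,\ a^0(p\eta+qn)\cdot n\big).
\]
We let $\cC(a^0)$ be the set of $n\in S^{d-1}$ for which one of the following holds:
\begin{enumerate}[(a)]
\item the function $a^0\cdot n$ is linear on each two-dimensional subspace containing $n$;
\item the operators $b_{n,\eta}$, $\eta\perp n$, are all equivalent.
\end{enumerate}

\begin{thm}\label{main2}
Let $n$ be a rational direction. If $n\in\cC(a^0)$, then $\varphi_*$ is continuous at $n$ for every $\varphi\in C(\T^d)$. Otherwise the set of $\varphi$ for which $\varphi_*$ is discontinuous at $n$ is open and dense in $c^\beta$, for each $0\le\beta<1$.
\end{thm}

In particular, any finite set of rational directions outside $\cC(a^0)$ consists of discontinuities for some trigonometric polynomial. So continuity on one nonempty open set of directions, for all trigonometric polynomials, already forces $a^0$ to be linear. We do not know whether the density in Theorem~\ref{main2} also holds in $C^k$ for $k\ge1$.

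Next we vary the operator. Let $\mathcal X$ be the Fr\'echet space of smooth maps $\T^d\times(\R^d\setminus\{0\})\to\R^d$ which are positively $1$-homogeneous in $p$, with the topology of $C^\infty(\T^d\times S^{d-1})$. We also allow $\mathcal X$ to be the subspace of variational operators $a=\nabla_pF$, the subspace of $y$-independent operators, or their intersection. Let $\mathcal A\subset\mathcal X$ be the open set of operators satisfying \eqref{hyp} for some $\lambda,\Lambda$.

\begin{thm}\label{main3}
For every $d\ge2$ the set $\{a\in\mathcal A:\cC(a^0)=\emptyset\}$ is open and dense in $\mathcal A$. For each such $a$ and a residual set of $\varphi\in c^\beta$, the function $\varphi_*$ is discontinuous at every rational direction.
\end{thm}

These results rest on the solution of a planar inverse problem. For $h\in C(\T)$ let $T_b(h)$ be the limit at infinity of the bounded solution of $\nabla\cdot b(\nabla w)=0$ in the upper half-plane with boundary values $h$.

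\begin{thm}\label{main4}
Two planar operators satisfy $T_b=T_{\tilde b}$ if and only if either $b\sim\tilde b$, or $b_2$ and $\tilde b_2$ are both linear. In the latter case $T_b(h)$ is the mean of $h$.
\end{thm}

No differentiability of $b$ is assumed. This matters because \eqref{hyp} only makes $a^0$ Lipschitz.

Apart from \cite{FZ}, the closest earlier result is the generic discontinuity theorem of \cite{FK}. It treats $y$-independent non-divergence form operators in $d\ge3$, by a monotone perturbation of the operator which affects one tangential direction and not another. Our argument is different and needs neither restriction. Its use of concentrated oscillating data is modelled on boundary determination in inverse problems, see Kohn and Vogelius \cite{KV} and Salo and Zhong \cite{SaZ}. Linearization at affine solutions is also standard in that field, see for example \cite{Sh}. In those works the boundary flux is given, whereas here it has to be extracted from the number $T_b(h)$.

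\subsection{Notation}
Points of the half-plane $\R^2_+$ are $X=(x,z)$, $z>0$, and $B_r^+$ is a half-disc centered on the boundary. The average over one period in $x$ is $\avg{\cdot}$, and $p_\pm=\max(\pm p,0)$. Unless stated otherwise, $C$ and $\alpha\in(0,1)$ denote constants depending on the dimension and the ellipticity. Within a proof, $C$ may also depend on the data fixed there.

\section{Explanation of the rigidity mechanism}

This section is an informal guide, and the proofs do not depend on it.

Let $w$ solve the planar problem with data $h$. Near a boundary point $x_0$, add to $h$ an oscillation $\e g(x/\e)$. Its gradient has order one, so it creates a nonlinear boundary layer on top of the background gradient $P=\nabla w(x_0,0)$. The limit $\tau_b(P,g)$ of this small layer decides whether $T_b$ goes up or down. Hence $T_b$ determines the functional $\tau_b(\nabla w(x_0,0),\cdot)$.

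Homogeneity leaves only two possibilities. Either $\tau_b((p,q),\cdot)$ determines $q$, or it does not depend on $q$ at all. In the first case $T_b=T_{\tilde b}$ gives a pointwise relation between the boundary fluxes of the two equations. Conservation of flux makes the relation linear, and equivalence follows. This is carried out in Section~\ref{s:slope}. In the second case $b_2$ is piecewise linear. If it has a kink, a second order expansion of $\tau_b$ recovers the tangential derivative of the flux, which is again enough. This is Section~\ref{s:deg}.

By Theorem~\ref{main4}, each direction of continuity yields a linear component or a reflection symmetry of the planar restrictions of $a^0$. In Section~\ref{s:dir} we show that a nonlinear operator has few of these. In Section~\ref{s:gen} we remove all of them by perturbing $a$.

\section{Background results}

\subsection{Linear equations}
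If $j\cdot e\ge\lambda|e|^2>0$ and $|j|\le\Lambda|e|$, the matrix
\begin{equation}\label{matrix}
A=|e|^{-2}\big((j\cdot e)I+j\otimes e-e\otimes j\big)
\end{equation}
is uniformly elliptic and $Ae=j$. Thus the difference of two solutions of our nonlinear equations solves
\begin{equation}\label{lin}
\nabla\cdot(A\nabla u)=0
\end{equation}
with a measurable, uniformly elliptic, possibly nonsymmetric $A$. We use freely the Harnack inequality and the interior and boundary H\"older estimates for \eqref{lin}, see \cite[Chapter 8]{GT}. The boundary estimate implies the maximum principle for bounded subsolutions in a half-space. We also need the following results of \cite{CFMS}. For nonsymmetric coefficients see \cite{KKPT,LP}.

\begin{thm}\label{cfms}
Consider \eqref{lin} in two dimensions.
\begin{enumerate}[$(i)$]
\item Let $Y$ and $Z>0$ be solutions in $B_r^+$ vanishing on the flat boundary, and $K=\sup|Y|/Z(0,r/2)$. There is $|\sigma|\le CK$ such that $|Y-\sigma Z|\le CK\theta^\alpha Z$ in $B_{\theta r}^+$ for $\theta\le1/2$.
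\item The elliptic measure of $\R^2_+$ satisfies $\omega^{(x,z)}(2I)\le C\omega^{(x,z)}(I)$ for all intervals $I$ with $z\ge C|I|$.
\end{enumerate}
\end{thm}

As for any doubling measure on a line, $(ii)$ implies
\begin{equation}\label{doubling}
\omega^{(x,z)}(I')\le C(|I'|/|I|)^\alpha\,\omega^{(x,z)}(I)\quad\text{for intervals }I'\subset2I,\ z\ge C|I|.
\end{equation}
Part $(i)$ gives an expansion at boundary points where the function $z$ almost solves the equation. The proof is in Appendix~\ref{s:app}.

\begin{lem}\label{expand}
Let $u$ be a solution of \eqref{lin} in $B_{r_0}^+$, continuous up to the boundary, with $|u|\le K$. Let $\e\ge0$, $0<\alpha<1$ and $e\in\R^2$. Suppose that, for all $r\in[\e,r_0]$,
\[
|Ae_2-e|\le Kr^\alpha\ \text{ in }B_r^+,\qquad |u(x,0)|\le Kr^{1+\alpha}\ \text{ for }|x|\le r.
\]
Then there is $\sigma\in\R$ with $|u-\sigma z|\le Cr^{1+\gamma}$ in $B_r^+$ for all such $r$. The constants $C,\gamma>0$ depend only on $K,r_0,\alpha$ and the ellipticity.
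\end{lem}

\subsection{The planar problem}
Let $b$ be a planar operator, $P=(p,q)$ and $h\in C(\T)$. We write $w=w_b[P,h]$ for the solution of
\[
\nabla\cdot b(\nabla w)=0\ \text{ in }\R^2_+,\qquad w(x,0)=px+h(x),\qquad v:=w-P\cdot X\ \text{ bounded}.
\]
The next lemma collects standard facts, which are justified in Appendix~\ref{s:app}.

\begin{lem}\label{basic}
The solution exists and is unique, and $v$ is $1$-periodic in $x$. The following hold with constants independent of $P$ and $h$.
\begin{enumerate}[$(i)$]
\item There is a number $\tau_b(P,h)$ with $|v-\tau_b(P,h)|\le C(\osc h)e^{-z/C}$. It is $1$-Lipschitz in $h$ for the uniform norm, commutes with adding constants to $h$, and is positively $1$-homogeneous in $(P,h)$. It is continuous in $P$, and in $b$ under locally uniform convergence with fixed $\lambda,\Lambda$.
\item We have $w\in H^2_{loc}$, and there is a uniformly elliptic $A$ with
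\[
A\nabla w=b(\nabla w),\qquad \nabla\cdot(A\nabla w_x)=0,\qquad A:D^2w=0.
\]
This holds for any local solution.
\item If $h$ is smooth, then $\|\nabla v\|_{C^\alpha(\overline{\R^2_+})}\le C\|h\|_{C^2}$ and $|\nabla v|\le C\|h\|_{C^2}e^{-z/C}$. In the uniform norm, $\nabla v$ depends continuously on $(P,h)\in\R^2\times C^2$.
\end{enumerate}
\end{lem}

Note that $T_b=\tau_b(0,\cdot)$. Let $h$ be smooth and nonconstant, and let $m(x)=b_2(\nabla w(x,0))$ be the boundary flux. Testing the equation with $1$ and with $v$ gives
\begin{gather}
\avg{b_2(\nabla w(\cdot,z))}=b_2(P)\quad\text{for }z\ge0,\label{flux}\\
-\avg{(m-b_2(P))h}\ge\lambda\int_0^\infty\avg{|\nabla v|^2}\,dz>0.\label{energy}
\end{gather}
It follows that
\begin{equation}\label{ray}
\text{if $p\ne0$, the curve $\nabla w(\cdot,0)$ is not contained in the ray through $P$.}
\end{equation}
Otherwise $m-b_2(P)=b_2(P)h'/p$, which is orthogonal to $h$. Also, for any linear function $\ell=\ell_1p+\ell_2q$, we have by \eqref{flux}
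\begin{equation}\label{mean}
\ell_2\avg{v_z}=(b_2-\ell)(P)-\avg{(b_2-\ell)(\nabla w)},\qquad \tau_b(P,h)=\avg h+\int_0^\infty\avg{v_z}\,dz.
\end{equation}

We will combine \eqref{ray} with an elementary remark. \emph{If a continuous $f:\R\to\R$ is not convex, then some affine function touches $f$ strictly from above near some point.} Indeed, for a suitable chord $\ell$ and small $\delta>0$, the function $f(t)-\ell(t)+\delta t^2$ has an interior maximum between the ends of the chord.

\subsection{Limits at rational directions}
For $p\in\R^d$ let $G_p\in L^2(\T^d;\R^d)$ be the unique curl-free field with mean $p$ such that $a(y,G_p)$ is divergence-free. The homogenized operator is $a^0(p)=\int_{\T^d}a(y,G_p)$. It satisfies \eqref{hyp} with constants $\lambda$ and $\Lambda^2/\lambda$.

Let $\xi\in\Z^d\setminus\{0\}$ be irreducible and $\hat\xi=\xi/|\xi|$. Denote by $H_\xi\varphi(t)$ the limit at infinity of the solution of \eqref{cell} in $\{y\cdot\xi>t\}$. It is a continuous $1$-periodic function of $t$. In our notation the main theorem of \cite{FZ} reads as follows.

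\begin{thm}[{\cite[Theorem 1.1 and Section 6]{FZ}}]\label{fz}
Let $\varphi\in C^1(\T^d)$, let $\eta\perp\xi$ be a unit vector, and let $n=(\cos\e)\hat\xi-(\sin\e)\eta$ be irrational, with $\e>0$ small. Then
\[
|\varphi_*(n)-T_{b_{\hat\xi,\eta}}(H_\xi\varphi)|\le C\|\nabla\varphi\|_\infty(|\xi|\e)^\alpha.
\]
\end{thm}

Both terms on the left are $1$-Lipschitz in $\varphi$ for the uniform norm. Hence, for every $\varphi\in C(\T^d)$,
\begin{equation}\label{criterion}
\varphi_*\text{ is continuous at }\hat\xi\iff T_{b_{\hat\xi,\eta}}(H_\xi\varphi)\text{ does not depend on }\eta.
\end{equation}

\section{Boundary layer limits with a background gradient}\label{s:slope}

The easy half of Theorem~\ref{main4} can be settled at once. If \eqref{equiv} holds and $w$ solves the equation for $b$, then $w(x+sz,tz)$ solves the equation for $\tilde b$, because $\nabla\cdot(\nabla w)^\perp=0$. Thus $T_b=T_{\tilde b}$. If $b_2$ is linear, then \eqref{mean} with $\ell=b_2$ gives $T_b(h)=\avg h$.

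For the converse we study the relation
\[
\cR(b,\tilde b)=\big\{(p,q,\tilde q):\ \tau_b((p,q),h)=\tau_{\tilde b}((p,\tilde q),h)\text{ for all }h\in C(\T)\big\}.
\]
By Lemma~\ref{basic} it is a closed cone in $\R^3$. It contains $0$ exactly when $T_b=T_{\tilde b}$.

\subsection{Propagation from infinity to the boundary}

\begin{lem}\label{prop}
Let $(p,q,\tilde q)\in\cR(b,\tilde b)$, let $h$ be smooth, and put $w=w_b[(p,q),h]$ and $\tilde w=w_{\tilde b}[(p,\tilde q),h]$. Then $(w_x,w_z,\tilde w_z)(x_0,0)\in\cR(b,\tilde b)$ for every $x_0$.
\end{lem}

\begin{proof}
We may take $x_0=0$. Put $P=(p,q)$ and $Q=\nabla w(0)$, and let $g\in C(\T)$. Let $g_L$ be the product of $g$ with a cutoff which has values in $[0,1]$, equals $1$ on $[-L,L]$ and vanishes outside $[-L-1,L+1]$. Define $h_{L,\e}\in C(\T)$ by $h_{L,\e}(x)=h(x)+\e g_L(x/\e)$ for $|x|\le1/2$.

We claim that if $\tau_b(Q,g)\ne0$, then $\tau_b(P,h_{L,\e})-\tau_b(P,h)$ has the same strict sign for all large $L$ and all $\e<\e_0(L)$. This proves the lemma. Indeed, if $\tau_b(Q,g)\ne\tau_{\tilde b}(\nabla\tilde w(0),g)$, we can add a constant to $g$ so that these numbers have opposite signs. The claim for $b$ and $\tilde b$ then contradicts $(p,q,\tilde q)\in\cR(b,\tilde b)$.

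Say $\tau_b(Q,g)=4\kappa>0$, the other sign being symmetric. The function
\[
D^\e(X)=\e^{-1}\big(w_b[P,h_{L,\e}]-w\big)(\e X)
\]
is bounded by $\|g\|_\infty$ and solves an equation \eqref{lin} which is $\e^{-1}$-periodic in $x$. We have $\e^{-1}(w(\e X)-w(0))\to Q\cdot X$. By compactness and uniqueness, $D^\e$ therefore converges locally uniformly in $\overline{\R^2_+}$ to the bounded solution $D$ of $\nabla\cdot b(Q+\nabla D)=0$ with boundary values $g_L$.

Let $v=w_b[Q,g]-Q\cdot X$, and fix $R\ge1$ with $v(\cdot,R)\ge3\kappa$. The difference $D-v$ vanishes on $[-L,L]\times\{0\}$, so
\[
|D-v|(x,R)\le C\|g\|_\infty(R/M)^\alpha\quad\text{for }|x|\le L-M.
\]
Fix $M$, independently of $L$, so that the right side is at most $\kappa$. For small $\e$ we obtain
\begin{equation}\label{top}
D^\e(x,R)\ge\kappa\quad\text{for }|x|\le L-M.
\end{equation}

It remains to show that the ends of the perturbed interval are negligible. For the equation of $D^\e$, let $\omega_1(X)$ and $\omega_2(X)$ be the elliptic measures with pole $X$ of
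\[
[-L,L]+\e^{-1}\Z\qquad\text{and}\qquad\{L-2\le|x|\le L+2\}+\e^{-1}\Z.
\]
Consider the rectangle $[-L-1,L+1]\times[0,R]$. On its vertical sides, and on the part of its top not covered by \eqref{top}, the boundary H\"older estimate and Harnack's inequality bound $\omega_2$ below by a positive constant independent of $L$ and $\e$. The maximum principle outside the rectangle and its periodic translates then gives
\[
D^\e\ge\kappa\omega_1-C_1\omega_2,
\]
with $C_1$ independent of $L$ and $\e$. Applying \eqref{doubling} to each translate, we find $\omega_2\le CL^{-\alpha}\omega_1$ for $z\ge CL$. For large $L$ it follows that $D^\e\ge\kappa\omega_1/2$ there. Since $\omega_1$ is positive and periodic, it has a positive lower bound on $\{z\ge1\}$. Hence the limit of $D^\e$ at infinity is positive, as claimed.
\end{proof}

\subsection{A dichotomy}
We call $b$ \emph{degenerate} if $\tau_b((p,q),h)$ is independent of $q$ for all $p$ and $h$.

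\begin{lem}\label{dich}
\begin{enumerate}[$(i)$]
\item If $(p,q,q')\in\cR(b,b)$ for some $p$ and some $q\ne q'$, then $b$ is degenerate.
\item If $T_b=T_{\tilde b}$, then for each $(p,q)$ there is $\tilde q$ with $(p,q,\tilde q)\in\cR(b,\tilde b)$. If moreover one of the operators is degenerate, then both are, and $\cR(b,\tilde b)=\R^3$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Assume $q<q'$. Choose a smooth nonconstant $h_1$ which equals its minimum on a short interval $I_+$ and its maximum on a short interval $I_-$. Hopf's lemma, which applies by Lemma~\ref{basic}$(ii)$, gives $\pm\partial_zw_b[0,h_1]>0$ on $I_\pm$. Choose a smooth periodic $h_0$ with $h_0'=-p$ on $I_\pm$, and put
\[
w=w_b[(p,q),h_0+th_1],\qquad w'=w_b[(p,q'),h_0+th_1].
\]
As $t\to\infty$, both $\nabla w/t$ and $\nabla w'/t$ converge uniformly to $\nabla w_b[0,h_1]$. So for large $t$ we have $w_x=0$, $\pm w_z>0$ and $\pm w'_z>0$ on $I_\pm$.

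The difference $w'-w$ is a positive solution of \eqref{lin} with zero boundary values. Its gradient cannot vanish on a boundary interval, since its extension by zero across that interval would violate Harnack's inequality. Thus $w_z\ne w_z'$ somewhere on $I_+$, and Lemma~\ref{prop} gives $(0,1,\rho)\in\cR(b,b)$ for some positive $\rho\ne1$. By homogeneity, symmetry and transitivity, $(0,1,\rho^k)\in\cR(b,b)$ for all $k\in\Z$. By closedness, $(0,1,0)\in\cR(b,b)$. In the same way $I_-$ gives $(0,-1,0)\in\cR(b,b)$. Therefore $(0,r,r')\in\cR(b,b)$ for all $r,r'\in\R$.

Now take any smooth $h$. By Lemma~\ref{basic}$(iii)$, the map $r\mapsto\partial_zw_b[(0,r),h](0)$ is continuous and equals $r+O(1)$, so it is onto $\R$. Since $h'(0)$ is arbitrary, Lemma~\ref{prop} gives $\cR(b,b)=\R^3$.

$(ii)$ Let $w=w_b[0,\cos2\pi x]$. On the boundary $w_x=-2\pi\sin2\pi x$, and Hopf's lemma gives $w_z(0,0)<0<w_z(1/2,0)$. So the curve $\nabla w(\cdot,0)$ meets every open ray. Lemma~\ref{prop}, applied at $0\in\cR(b,\tilde b)$, proves the first assertion. The second follows from the first and its counterpart with $b$ and $\tilde b$ exchanged.
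\end{proof}

\subsection{Nondegenerate operators}

\begin{prop}\label{nondeg}
If $T_b=T_{\tilde b}$ and $b$ is not degenerate, then $b\sim\tilde b$.
\end{prop}

\begin{proof}
By Lemma~\ref{dich}, for each $(p,q)$ there is exactly one $\tilde q$ with $(p,q,\tilde q)\in\cR(b,\tilde b)$. The map $(p,q)\mapsto(p,b_2(p,q))$ is a homogeneous bi-Lipschitz bijection, so we can define $\Psi:\R^2\to\R$ by
\[
\Psi(p,b_2(p,q))=\tilde b_2(p,\tilde q).
\]
The graph of $\Psi$ is a closed cone which meets the vertical axis only at $0$. Hence $\Psi$ is continuous and positively $1$-homogeneous. In the situation of Lemma~\ref{prop} the boundary fluxes satisfy $\tilde m=\Psi(p+h',m)$. By \eqref{flux} for both operators,
\begin{equation}\label{mvp}
\avg{\Psi(p+h',m)}=\Psi(\avg{p+h'},\avg m).
\end{equation}

\emph{Step 1: $\Psi$ is linear.} Suppose $\Psi(1,\cdot)$ is not convex. Then some linear function lies above $\Psi$ in a conical neighborhood of a point $(1,b_2(1,q_0))$, with equality exactly on the ray through that point. Take $P=(1,q_0)$ and $h$ nonconstant and small in $C^2$. By \eqref{mvp} the curve $(p+h',m)$ stays on the ray, contrary to \eqref{ray}. So $\Psi(1,\cdot)$ is convex. Likewise it is concave, and the same applies to $\Psi(-1,\cdot)$. By continuity, $\Psi(p,m)=\mu m+kp+k'|p|$.

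With $P=0$, \eqref{mvp} gives $k'=0$, and \eqref{energy} for both operators gives $\mu>0$. We replace $\tilde b$ by $\mu^{-1}(\tilde b-kP^\perp)$, which has the same solutions. Then $\Psi(p,m)=m$. In other words, if $b_2(p,q)=\tilde b_2(p,\tilde q)$, the two boundary fluxes coincide for every smooth $h$.

\emph{Step 2: linearization.} Define a Lipschitz homogeneous map $f$ by
\[
f(V)=(q,-b_1(p,q))\quad\text{for }V=(p,b_2(p,q)),
\]
and define $\tilde f$ from $\tilde b$ in the same way. For almost every $V$, the operators $b$ and $\tilde b$ are differentiable at the corresponding points $P$ and $\tilde P$. Let $A=Db(P)$, and let $\zeta$ be the root of $A_{11}+(A_{12}+A_{21})\zeta+A_{22}\zeta^2=0$ with $\operatorname{Im}\zeta>0$.

Take $h=\e\cos2\pi x$. By Lemma~\ref{basic}$(iii)$, $v/\e$ converges in $C^1$ up to the boundary to the bounded solution $\operatorname{Re}e^{2\pi i(x+\zeta z)}$ of the linearized equation. Hence
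\[
\e^{-1}(m(x)-b_2(P))\to\operatorname{Re}\big(2\pi i\nu e^{2\pi ix}\big),\qquad\nu=A_{21}+A_{22}\zeta.
\]
So $b$ and $\tilde b$ give the same nonreal number $\nu$. The equation for $\zeta$ says that $(1,\nu)$ is an eigenvector of $Df(V)$ with eigenvalue $\zeta$. It is also an eigenvector of $D\tilde f(V)$, with eigenvalue $\tilde\zeta=s+t\zeta$ for some $s\in\R$ and $t>0$. Therefore
\begin{equation}\label{commute}
D\tilde f(V)=sI+t\,Df(V).
\end{equation}

\emph{Step 3: $s$ and $t$ are constant.} Applying \eqref{commute} to $V$ and using homogeneity gives
\[
\tilde f(V)=sV+tf(V).
\]
Since $\det(V,f(V))=-b(P)\cdot P\ne0$, this identity defines $s$ and $t$ as locally Lipschitz functions on $\R^2\setminus\{0\}$. We differentiate it and subtract \eqref{commute} to get $V\otimes\nabla s+f\otimes\nabla t=0$ almost everywhere. Thus $s$ and $t$ are constants. The identity now reads $\tilde q=sp+tq$ and $\tilde b_1(\tilde P)+s\tilde b_2(\tilde P)=tb_1(P)$, where $\tilde b_2(\tilde P)=b_2(P)$. This is $S^T\tilde b(SP)=t\,b(P)$.
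\end{proof}

\section{Degenerate operators}\label{s:deg}

\subsection{The normal component}

\begin{lem}\label{normal}
If $b$ is degenerate, then $b_2$ is linear on each of the half-planes $\{\pm p\ge0\}$.
\end{lem}

\begin{proof}
We show that $f=b_2(1,\cdot)$ is affine; the case $p=-1$ is the same. Suppose $f$ is not convex. Let $\ell$ be linear with $\ell(1,\cdot)$ touching $f$ strictly from above near $q_0$. Then $\ell_2\ge\lambda$. By \eqref{mean} and \eqref{ray}, $\tau_b((1,q_0),h)>\avg h$ for all nonconstant $h$ which are small in $C^2$. By degeneracy this holds with any $q$ in place of $q_0$. If $f$ is not concave we get the opposite strict inequality. Hence $f$ is convex or concave.

The function $f(q)-qb_2(0,1)$ is bounded for $q>0$, so it has a limit $\ell_1$ as $q\to\infty$. Now put $\ell=\ell_1p+b_2(0,1)q$. Then $b_2-\ell\to0$ uniformly on the disc of radius $1/2$ about $(1,q)$ as $q\to\infty$. For small $h$, \eqref{mean} and dominated convergence give $\tau_b((1,q),h)\to\avg h$. This excludes both strict inequalities, so $f$ is convex and concave.
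\end{proof}

Suppose from now on that $T_b=T_{\tilde b}$ and that both operators are degenerate. By Lemma~\ref{dich}$(ii)$ these assumptions survive the passage to equivalent operators. So we may assume $b_2=q+cp_-$ and $\tilde b_2=q+\tilde cp_-$. By \eqref{mean} with $\ell=q$,
\begin{equation}\label{negative}
\tau_b(P,h)=\avg h-c\int_0^\infty\avg{(w_x)_-}\,dz\quad\text{for }p\ge0.
\end{equation}
The integral is positive when $P=0$ and $h$ is nonconstant. Hence $c$ and $\tilde c$ are both zero, which is one alternative of Theorem~\ref{main4}, or they have the same sign. In the second case the choice $s=0$, $\mu=t^2$, $k=0$ in \eqref{equiv} replaces $\tilde c$ by $\tilde c/t$. It therefore remains to prove $b\sim\tilde b$ when
\begin{equation}\label{standing}
b_2=\tilde b_2=q+cp_-,\qquad c\ne0,\qquad\cR(b,\tilde b)=\R^3.
\end{equation}
The pair $(b,b)$ then satisfies \eqref{standing} as well.

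\subsection{The flux where the data are constant}

\begin{lem}\label{flat}
Assume \eqref{standing}. Let $p>0$, and let $\psi=px+h$ be smooth, nondecreasing, and constant on an open interval $I$. For any $q,\tilde q$ put $w=w_b[(p,q),h]$ and $\tilde w=w_{\tilde b}[(p,\tilde q),h]$. Then $w_z-\tilde w_z$ is constant on $I\times\{0\}$.
\end{lem}

\begin{proof}
By the strong maximum principle, $w_x>0$ in $\R^2_+$. The function $k=w_z(\cdot,0)$ is not constant on any subinterval of $I$. Otherwise $w$ could be continued across that subinterval, as a solution, by an affine function of $z$, and $w_x$ would violate Harnack's inequality.

Let $J\subset I$ be a compact interval on which $k\ne0$, and let $\chi\in C^\infty(\T)$. For small $\e\ge0$ let $w^\e$ be the solution with boundary values $\psi-\e\int_0^x\chi$ and gradient $(p-\e\avg\chi,q)$ at infinity. Put $u^\e=w^\e_x$. On half-discs of radius $r\in[\e,r_0]$ centered at $x_0\in J$, with $r_0$ small, we have $|u^\e|\le Cr^\alpha$, while $w_z^\e$ stays away from $0$ with a fixed sign $\pm$. The identity $A\nabla w^\e=b(\nabla w^\e)$ of Lemma~\ref{basic}$(ii)$ gives
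\[
Ae_2=\pm b(\pm e_2)+O(r^\alpha).
\]
On the flat boundary, $|u^\e+\e\chi(x_0)|\le C\e r\le Cr^2$. So Lemma~\ref{expand} applies to $u^\e+\e\chi(x_0)$ and yields
\begin{equation}\label{uexp}
|u^\e(x,z)+\e\chi(x)-\sigma_\e(x)z|\le C(z+\e)^{1+\gamma}\quad\text{for }x\in J,\ 0\le z\le r_0/2.
\end{equation}
Thus $\sigma_0$ is the uniform limit of $w_x/z$ as $z\to0$, so it is continuous and nonnegative. Integrating in $x$ shows that $k\in C^1(J)$ and $k'=\sigma_0$. Letting $\e\to0$ and then $z\to0$ in \eqref{uexp} shows that $\sigma_\e\to k'$ uniformly on $J$.

Suppose now that $k'>0$ on $J$, and that $\chi<0$ on $\T\setminus\operatorname{int}J$. For a small fixed $z_0$, \eqref{uexp} gives
\[
u^\e\ge-\e\chi+z/C-C\e^{1+\gamma}\quad\text{in }J\times[0,z_0].
\]
For small $\e>0$ this is positive on the top and the vertical sides of the box. Also $u^\e=\psi'-\e\chi>0$ on the boundary outside $J+\Z$. By the maximum principle, $u^\e\ge0$ outside the box and its translates. Inside the box, $u^\e<0$ only if $z\le C\e$. Hence \eqref{uexp} gives
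\[
\lim_{\e\to0}\e^{-2}\int_0^\infty\avg{(u^\e)_-}\,dz=\int_J\frac{\chi_+^2}{2k'}\,dx.
\]

By \eqref{negative} and \eqref{standing}, the left side is the same for $\tilde w$. Let $\tilde k=\tilde w_z(\cdot,0)$. Varying $J$ and $\chi$, we get $k'=\tilde k'$ wherever $k,\tilde k,k',\tilde k'$ are all nonzero. Such points are dense in $I$, so $k'=\tilde k'$ on $\{k\tilde k\ne0\}$. Finally, $k$ is strictly increasing on each component of $I\cap\{k\ne0\}$, so it has at most one zero in $I$. The same holds for $\tilde k$. By continuity $k-\tilde k$ is constant.
\end{proof}

\subsection{The tangential component}
To recover $b_1$ we use an additional conservation law. It is found by solving a linear equation in the gradient variables, as for the entropies of Lax \cite{Lax71}.

\begin{lem}\label{tangential}
Assume \eqref{standing}. Then $b$ and $\tilde b$ are linear on $\{p\ge0\}$, and the symmetric parts of their matrices there have the same determinant.
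\end{lem}

\begin{proof}
On $\{p>0\}$ put $B_1=\partial_pb_1$ and $B_2=\partial_qb_1$. These are bounded functions of $q/p$. Since $b_2=q$ there, the equation
\begin{equation}\label{entropy}
U_{pp}-B_2U_{pq}+B_1U_{qq}=0\ \text{ in }\{p>0\},\qquad U(0,q)=e^{iq},
\end{equation}
is uniformly elliptic. It has a bounded solution which is continuous up to the boundary and lies in $C^1\cap H^2_{loc}$ inside. To obtain it, mollify the coefficients, solve on large half-discs, and pass to the limit using barriers and the two-dimensional interior estimates of \cite[Sections 12.1--12.2]{GT}.

By \eqref{entropy} the form $U_p\,dq-U_q\,db_1$ is closed. So it equals $dW$ for a locally Lipschitz function $W$. As $\nabla U$ is continuous, at every point $P$ of the open half-plane
\[
W(P')-W(P)=U_p(P)(q'-q)-U_q(P)\big(b_1(P')-b_1(P)\big)+o(|P'-P|).
\]
Let $w$ be as in Lemma~\ref{flat}. Then $w_x>0$ and $w_{zz}=-\partial_xb_1(\nabla w)$. The last formula justifies the chain rule, which gives $\partial_zU(\nabla w)=\partial_xW(\nabla w)$ almost everywhere. Thus $\avg{U(\nabla w)}$ is independent of $z$, and
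\begin{equation}\label{rep}
U(p,q)=\avg{U(\nabla w(\cdot,0))}.
\end{equation}

Fix $p>0$ and $q$. Choose $\psi$ as in Lemma~\ref{flat} with $I=(\delta,1-\delta)$ and $|h|\le p$, and let $D=w_b[(p,q),h]-w_b[(p,0),h]$. By that lemma for the pair $(b,b)$, $D_z$ equals a constant $\rho_\delta$ on $I$. Let $\phi$ be a standard cutoff between the discs $B_\delta$ and $B_{2\delta}$. The function $D$ vanishes on the boundary and $|D|\le|q|z+2p$. Testing the equations with $\phi$, and using the Caccioppoli and boundary H\"older estimates, we find
\[
\Big|\int\phi D_z(x,0)\,dx\Big|\le\Lambda\int_{\R^2_+}|\nabla D||\nabla\phi|\le C\sup_{B_{4\delta}^+}|D|\le C\delta^\alpha.
\]
Since $\avg{D_z}=q$ by \eqref{flux}, it follows that $\rho_\delta\to q$ as $\delta\to0$. By \eqref{rep},
\begin{equation}\label{rep2}
U(p,q)=\int_Ie^{iw_z(x,0)}\,dx+O(\delta).
\end{equation}
Comparing with the same formula for $q=0$, we conclude that $U(p,q)=e^{iq}Y(p)$, where $Y=U(\cdot,0)$.

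Now restrict \eqref{entropy} to a ray. On almost every ray we obtain the constant coefficient equation $Y''-iB_2Y'-B_1Y=0$ on $(0,\infty)$. Since $Y$ is bounded and $Y(0)=1$,
\[
Y(p)=\exp\big(p(\tfrac i2B_2-\sqrt\Delta)\big),\qquad\Delta=B_1-\tfrac14B_2^2.
\]
The left side does not depend on the ray, so $B_1$ and $B_2$ are constant. The number $\Delta$ is the determinant of the symmetric part of $Db$.

The same reasoning applies to $\tilde b$. By \eqref{rep2} and Lemma~\ref{flat} for the pair $(b,\tilde b)$, we have $|Y|=|\tilde Y|$. Hence $\Delta=\tilde\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
By Lemma~\ref{dich}, Proposition~\ref{nondeg} and the reduction above, only the case \eqref{standing} remains. Let $K=\operatorname{diag}(-1,1)$. The reflected operators $Kb(KP)-cP^\perp$ and $K\tilde b(KP)-cP^\perp$ also satisfy \eqref{standing}. By Lemma~\ref{tangential}, $b$ and $\tilde b$ are therefore linear on both half-planes $\{\pm p\ge0\}$, with common determinants $\Delta_\pm$.

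By continuity, $\partial_qb_1$ is the same constant on both half-planes. Replace $b$ by $S^Tb(SP)-sP^\perp$, with $t=1$. This preserves $b_2$ and $\Delta_\pm$, and adds $2s$ to $\partial_qb_1$. So we may assume $\partial_qb_1=0$, and then
\[
b_1=\Delta_+p_+-(\Delta_-+c^2/4)p_-.
\]
The operator $\tilde b$ has the same normal form, so $b\sim\tilde b$.
\end{proof}

\section{Continuity and discontinuity of the homogenized boundary data}\label{s:dir}

Equivalence preserves linearity of the second component. So Theorem~\ref{main4} gives
\begin{equation}\label{Cchar}
\cC(a^0)=\{n\in S^{d-1}:\ T_{b_{n,\eta}}\text{ does not depend on }\eta\perp n\}.
\end{equation}
By Lemma~\ref{basic}$(i)$, this condition is closed in the pair $(a^0,n)$ when the ellipticity constants are fixed.

\subsection{Generic boundary data}

\begin{lem}\label{add}
Let $h$ be Lipschitz and $g$ smooth on $\T$. Let $0<\beta'<1$ and $\e=N^{-\beta'}$. Then, as the integer $N$ tends to infinity,
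\[
T_b(h+\e g(N\cdot))=T_b(h)+\e T_b(g)+o(\e).
\]
\end{lem}

\begin{proof}
Let $w=w_b[0,h]$, and let $M(r)$ be the supremum of $|w-h(x_0)|$ on the half-disc of radius $r$ about $X_0=(x_0,0)$. The usual boundary barrier for $A:D^2w=0$ gives $M(\theta r)\le C\theta M(r)+Cr$. By iteration, $M(r)\le Cr^{\beta''}$ for any fixed $\beta''\in(\beta',1)$, uniformly in $x_0$.

For $x_0\in N^{-1}\Z$ put
\begin{align*}
W(X)&=\e^{-1}\big(w(X_0+X/N)-h(x_0)\big),\\
D(X)&=\e^{-1}\big(w_b[0,h+\e g(N\cdot)]-w\big)(X_0+X/N).
\end{align*}
Then $W\to0$ locally uniformly, $|D|\le\|g\|_\infty$, and $D=g$ on the boundary. By homogeneity $W+D$ solves the equation for $b$. Compactness and uniqueness give $D\to w_b[0,g]$ locally uniformly, and uniformly in $x_0$. So on the line $z=R/N$ the two original solutions differ by $\e(T_b(g)+O(e^{-R/C})+o(1))$. We apply the comparison principle above this line, and let $N\to\infty$ and then $R\to\infty$.
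\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $n=\hat\xi$. The first assertion follows from \eqref{criterion} and \eqref{Cchar}. The set of $\varphi$ with a discontinuity at $n$ is open in the uniform norm by \eqref{criterion}. It remains to prove density when $n\notin\cC(a^0)$. In that case there are $b=b_{n,\eta}$, $\tilde b=b_{n,\tilde\eta}$ and a smooth $g$ with $T_b(g)\ne T_{\tilde b}(g)$.

Let $\varphi$ be smooth and $h=H_\xi\varphi$. Solutions of \eqref{cell} satisfy $|v-\varphi|\le C(y\cdot n-s)$, uniformly in $s$. This is the barrier estimate of \cite[Section 14.1]{GT}, which applies after mollifying $a$ because $|D_ya|\le C|p|$. By comparison, $h$ is Lipschitz. If $T_b(h)\ne T_{\tilde b}(h)$, then $\varphi_*$ is already discontinuous at $n$. Otherwise take $\beta<\beta'<1$ and
\[
\varphi_N(y)=\varphi(y)+N^{-\beta'}g(N\xi\cdot y).
\]
Then $\varphi_N\to\varphi$ in $c^\beta$. The added term is constant on each hyperplane $\{y\cdot\xi=t\}$, so $H_\xi\varphi_N=h+N^{-\beta'}g(N\cdot)$. By Lemma~\ref{add} and \eqref{criterion}, $(\varphi_N)_*$ is discontinuous at $n$ for large $N$.
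\end{proof}

\subsection{The size of the exceptional set}
For a two-dimensional subspace $\Pi$, let $a^0_\Pi:\Pi\to\Pi$ be the restriction of $a^0$ followed by the orthogonal projection onto $\Pi$.

\begin{lem}\label{finite}
\begin{enumerate}[$(i)$]
\item If $n\in\cC(a^0)$ and $\eta\perp n$ is a unit vector, there are $s,k\in\R$ such that
\begin{equation}\label{symm}
a^0(-p\eta+(q+sp)n)\cdot n=a^0(p\eta+qn)\cdot n+kp\quad\text{for all }p,q.
\end{equation}
\item If $a^0_\Pi$ is not linear, then $\cC(a^0)\cap\Pi$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b=a^0_\Pi$ in orthonormal coordinates. Let $\Gamma$ be the group of matrices $R$ with $|\det R|=1$ such that
\begin{equation}\label{group}
R^Tb(RP)=\mu b(P)+kP^\perp\quad\text{for all }P,
\end{equation}
for some $\mu>0$ and $k=k(R)$. The function $e(P)=b(P)\cdot P$ is comparable to $|P|^2$ and satisfies $e(RP)=\mu e(P)$. Comparing the areas of its sublevel sets gives $\mu=1$. Hence $\Gamma$ is compact.

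$(i)$ Use the basis $\eta,n$ of $\Pi=\operatorname{span}(\eta,n)$. If $b_2$ is linear, \eqref{symm} holds with $s=0$. Otherwise $b\sim b_{n,-\eta}=Kb(K\cdot)$, so $t^{-1/2}KS\in\Gamma$ for some $S$ as in \eqref{equiv}. This matrix has the eigenvalue $\sqrt t$, so $t=1$ by compactness. Thus $\Gamma$ contains the oblique reflection $R(p,q)=(-p,q+sp)$, whose fixed line is $\R n$. The second component of \eqref{group} is \eqref{symm}.

$(ii)$ Since $b$ is not linear, $b\cdot n$ is linear for at most one pair $\pm n$. Every other point of $\cC(a^0)\cap\Pi$ spans the fixed line of a reflection in $\Gamma$. If there are infinitely many, then $\Gamma$ is an infinite compact subgroup of $GL_2(\R)$. It therefore contains $M\,SO(2)\,M^{-1}$ for some invertible $M$. On this subgroup $k$ is a bounded additive homomorphism, so $k=0$. Then $M^Tb(M\cdot)$ commutes with all rotations. Being $1$-homogeneous it is linear, a contradiction.
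\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
$(i)$ We follow the argument of \cite{FK,FZ}. By uniform approximation we may assume $\varphi\in C^1$. Let $n,n'$ be irrational with $\delta=|n-n'|$ small. Dirichlet's approximation theorem provides an irreducible $\xi$ with $|\xi|\le C\delta^{-(d-1)/d}$ and $|\xi||n-\hat\xi|\le C\delta^{1/d}$. Then also $|\xi||n'-\hat\xi|\le C\delta^{1/d}$. Since $a^0$ is linear, Theorem~\ref{fz} places both $\varphi_*(n)$ and $\varphi_*(n')$ within $C\delta^{\alpha/d}$ of $\avg{H_\xi\varphi}$. So $\varphi_*$ is uniformly continuous.

$(ii)$ The statement about data follows from Theorem~\ref{main2}, since there are countably many rational directions. We have seen that $\cC(a^0)$ is closed, and for $d=2$ it is finite by Lemma~\ref{finite}. It remains to show that it is null for $d\ge3$.

Let $\cC_0$ be the set of $n$ such that $a^0_\Pi$ is linear for every $\Pi\ni n$. Suppose $\cC_0$ contains a basis $n_1,\dots,n_d$. In that basis $e(p)=a^0(p)\cdot p$ is a polynomial of degree at most two in each coordinate separately. So it is a polynomial, and by homogeneity a quadratic form. Linearity on the planes through $n_i$ gives
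\[
a^0(p)\cdot n_i=e(p+n_i)-e(p)-e(n_i)-a^0(n_i)\cdot p.
\]
The right side is linear in $p$, so $a^0$ is linear, contrary to assumption. Hence $\cC_0$ lies in a hyperplane.

If $n_0\notin\cC_0$, there is $\eta\perp n_0$ such that $a^0_\Pi$ is nonlinear for $\Pi=\operatorname{span}(n,\eta)$ and all $n$ near $n_0$. By Lemma~\ref{finite}, every great circle through $\pm\eta$ which passes near $n_0$ meets $\cC(a^0)$ in a finite set. By Fubini's theorem $\cC(a^0)$ is null near $n_0$.
\end{proof}

\subsection{Examples}
Let $d=2$ and $a=\nabla F$, where in polar coordinates
\[
F=\tfrac12r^2\big(1+\delta\cos(3\theta-\pi/3)\big)
\]
and $\delta>0$ is small. Every component $a\cdot n$ has a nonzero even part, so none is linear. The compact group $\Gamma$ contains the rotation by $2\pi/3$, so it lies in $O(2)$, and it preserves $F$. Hence $\cC(a^0)$ consists of the six directions $\theta\in\pi/9+(\pi/3)\Z$. None is rational, because $\tan3\theta=\sqrt3$. For this explicit variational equation and generic data, $\varphi_*$ is discontinuous at every rational direction.

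The exceptional set cannot be dropped from Theorem~\ref{main1}. If $\cos(3\theta-\pi/3)$ is replaced by $\cos j\theta$, it contains $e_1$ and has at least $2j$ points. For $d\ge3$ it can be infinite: for $a(p)=p+\frac12|p_d|e_d$ it contains the whole equator $\{n_d=0\}$.

\section{Generic operators}\label{s:gen}

To violate \eqref{symm} we must move finitely many values of $a^0$ independently. A homogeneous perturbation of $a$ cannot distinguish two fields $G_p$ and $G_{p'}$ where they point in the same direction, so we first separate them. In this section $p$ denotes a vector of $\R^d$.

Let $a\in\mathcal A$. By standard regularity theory, $G_p$ and $a(y,G_p)$ belong to $C^0\cap H^1(\T^d)$, and they are smooth in $\Omega_p=\{G_p\ne0\}$. If $G,G'$ are curl-free and $j$ is divergence-free on $\T^d$, then
\begin{equation}\label{divcurl}
\int j\cdot G=\int j\cdot\int G,\qquad\int G\wedge G'=\int G\wedge\int G'.
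\end{equation}

\begin{lem}\label{separate}
For $p\ne0$ the set $\Omega_p$ is connected. If $p'\notin[0,\infty)p$, there is no ball in $\Omega_p$ on which $G_{p'}=\rho G_p$ for a positive function $\rho$.
\end{lem}

\begin{proof}
Suppose $\Omega_p$ is the disjoint union of nonempty open sets $\Omega^1$ and $\Omega^2$. The continuous $H^1$ fields $G_p$ and $a(y,G_p)$ vanish on $\partial\Omega^i$. So $G^i=G_p1_{\Omega^i}$ is curl-free and $a(y,G^i)$ is divergence-free. Hence $G^i=G_{p_i}$ for some $p_i\ne0$. By \eqref{divcurl}, $p_1\wedge p_2=0$ and $a^0(p_1)\cdot p_2=0$. This contradicts $a^0(p_1)\cdot p_1>0$.

Next let $G_{p'}=\rho G_p$ on a ball. The equations give $\nabla\rho\wedge G_p=0$ and $\nabla\rho\cdot a(y,G_p)=0$, so $\rho$ is a constant. Near any point of $\Omega_p$ where $G_{p'}=\rho G_p$, the difference $G_{p'}-\rho G_p$ is the gradient of a solution of a linear elliptic equation with smooth coefficients. By unique continuation \cite{Ar} and connectedness, $G_{p'}=\rho G_p$ throughout $\Omega_p$. Now \eqref{divcurl} gives $p\wedge p'=0$ and $a^0(p)\cdot p'>0$. Thus $p'$ is a positive multiple of $p$.
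\end{proof}

\begin{lem}\label{perturb}
Let $a^0(p)\cdot n>0$ and $K>0$, and let $\mathcal F\subset\R^d$ be a finite set disjoint from $[0,\infty)p$. There is $a_*\in\mathcal X$ such that $a_*(y,G_{p'})=0$ for all $p'\in\mathcal F$, and
\[
\int_{\T^d}a_*(y,G_p)\cdot E\ge\tfrac12a^0(p)\cdot n
\]
for every curl-free field $E$ with mean $n$ and $\|E\|_{L^2}\le K$ which satisfies
\begin{equation}\label{adjoint}
\nabla\cdot\big(D_pa(y,G_p)^TE\big)=0\quad\text{in }\Omega_p.
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma~\ref{separate} to each $p'\in\mathcal F$ in turn. This gives a ball $O\Subset\Omega_p$ on which each $G_{p'}$ either vanishes identically, or is nonzero and nowhere points in the direction of $G_p$. After shrinking $O$, there is a smooth $0$-homogeneous function $\zeta$ which equals $1$ near $G_p(O)$ and vanishes near all nonzero values of the fields $G_{p'}$ on $O$.

Next we use the duality argument of Runge approximation \cite{Lax56}. Let $\mathcal H\subset L^2(\Omega_p;\R^d)$ be the closed subspace of curl-free solutions of \eqref{adjoint}. By unique continuation and connectedness, an element of $\mathcal H$ which vanishes on $O$ is zero. So the orthogonal projection of $C_c^\infty(O;\R^d)$ is dense in $\mathcal H$. Hence there is $D\in C_c^\infty(O;\R^d)$ with
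\[
\Big|\int_{\Omega_p}(D-a(y,G_p))\cdot E\Big|\le\frac{a^0(p)\cdot n}{2K}\|E\|_{L^2}\quad\text{for all }E\in\mathcal H.
\]
For $E$ as in the statement, \eqref{divcurl} gives $\int_{\Omega_p}a(y,G_p)\cdot E=a^0(p)\cdot n$. Thus $\int D\cdot E\ge\frac12a^0(p)\cdot n$.

Choose a symmetric matrix field $B\in C_c^\infty(O)$ with $BG_p=D$, and set
\[
a_*(y,r)=\nabla_r\big(\tfrac12\zeta(r)\,B(y)r\cdot r\big).
\]
This operator is variational, $a_*(y,G_p)=D$, and $a_*(y,G_{p'})=0$. If $\mathcal X$ consists of $y$-independent operators, then $G_p=p$, and we use instead a constant symmetric $B$ with $Bp=a^0(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By the energy estimate, $G_p\in L^2$ and $a^0(p)$ depend continuously on $(a,p)$. Hence $\mathcal B=\{a\in\mathcal A:\cC(a^0)\ne\emptyset\}$ is closed, by the remark after \eqref{Cchar}. By Baire's theorem and Theorem~\ref{main2}, it suffices to show that $\mathcal B$ is meager.

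Let $\Theta$ be the manifold of all $\theta=(n,\eta,s,k)$ with $n,\eta$ orthonormal and $s,k\in\R$. Its dimension is $2d-1$. Every $a\in\mathcal B$ satisfies \eqref{symm} for some $\theta\in\Theta$.

Fix $(\bar a,\bar\theta)\in\mathcal A\times\Theta$ and put $N=2d$. For $0<t_1<\dots<t_N$ define
\[
p_i=n+t_i\eta,\qquad p_i'=(1+st_i)n-t_i\eta,\qquad F_i(a,\theta)=\big(a^0(p_i)-a^0(p_i')\big)\cdot n+kt_i.
\]
Then \eqref{symm} implies $F(a,\theta)=0$, where $F=(F_1,\dots,F_N)$. We take the $t_i$ so small that $\bar a^0(p_i)\cdot n>0$ at $\bar\theta$. Let $\lambda,\Lambda$ be valid for all operators near $\bar a$. At $(\bar a,\bar\theta)$, apply Lemma~\ref{perturb} with $p=p_i$ and $K=\Lambda/\lambda$, taking for $\mathcal F$ the other $2N-1$ points. Call the result $a_i$, and write $a^\sigma=a+\sum\sigma_ia_i$ for $\sigma\in\R^N$.

We claim that there are an open neighborhood $\mathcal U$ of $\bar a$ and a compact neighborhood $V$ of $\bar\theta$ such that
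\begin{equation}\label{trans}
|\sigma|\le C|F(a^\sigma,\theta)-F(a,\theta)|\quad\text{for }a\in\mathcal U,\ \theta\in V\text{ and }|\sigma|\le1/C.
\end{equation}
Let $p$ be one of the $2N$ points, and let $G$ and $G^\sigma$ be its fields for $a$ and $a^\sigma$. Put
\[
A=\int_0^1D_pa\big(y,G+t(G^\sigma-G)\big)\,dt,
\]
with $A=\lambda I$ where $G=G^\sigma=0$. Let $E$ be the curl-free field with mean $n$ and $\nabla\cdot(A^TE)=0$. Then $\|E\|_{L^2}\le K$, and \eqref{divcurl} gives the exact formula
\[
\big((a^\sigma)^0(p)-a^0(p)\big)\cdot n=\int\big(a^\sigma(y,G^\sigma)-a(y,G)\big)\cdot E=\sum_j\sigma_j\int a_j(y,G^\sigma)\cdot E.
\]
This writes $F(a^\sigma,\theta)-F(a,\theta)$ as $M\sigma$ for a bounded matrix $M=M(a,\theta,\sigma)$.

Let $(a,\theta,\sigma)\to(\bar a,\bar\theta,0)$. Then $G$ and $G^\sigma$ converge in $L^2$ to the field $G_p$ of $\bar a$, and $A\to D_p\bar a(y,G_p)$ in measure on $\Omega_p$. So every weak limit of $E$ satisfies \eqref{adjoint} for $\bar a$. By Lemma~\ref{perturb}, every limit point of $M$ is diagonal with entries at least $\frac12\bar a^0(p_i)\cdot n$. This proves \eqref{trans}.

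Let $a\in\mathcal U$. The map $F$ is Lipschitz in $\theta\in V$, uniformly for operators near $a$. So if $F(a^\sigma,\theta)=F(a^{\sigma'},\theta')=0$ with $\sigma,\sigma'$ small, then \eqref{trans} gives $|\sigma-\sigma'|\le C|\theta-\theta'|$. The set of such $\sigma$ is thus a Lipschitz image of a subset of $V$. It is null in $\R^N$, since $\dim\Theta<N$. Consequently the relatively closed set
\[
\{a\in\mathcal U:\ F(a,\theta)=0\text{ for some }\theta\in V\}
\]
has empty interior. Countably many of the sets $\mathcal U\times V$ cover $\mathcal A\times\Theta$, so $\mathcal B$ is meager.
\end{proof}

\appendix
\section{}\label{s:app}

\subsection{The boundary expansion}

\begin{proof}[Proof of Lemma~\ref{expand}]
Let $r\ge\e$ be small, and suppose $|u-\sigma z|\le Er$ in $B_r^+$. Let $Z>0$ be the solution in $B_r^+$ with boundary values $z$. Since
\[
\nabla\cdot(A\nabla(Z-z))=-\nabla\cdot(Ae_2-e),
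\]
we have $|Z-z|\le Cr^{1+\alpha}$ by \cite[Theorem 8.16]{GT}. In particular $Z(0,r/2)\ge r/4$. By the maximum principle, $|u-\sigma Z|\le Er$.

Let $Y'$ be the solution which equals $u(x,0)$ at each point $(x,z)\in\partial B_r^+$, so that $|Y'|\le Kr^{1+\alpha}$. Then $Y=u-\sigma Z-Y'$ vanishes on the flat boundary. Theorem~\ref{cfms}$(i)$, whose exponent we call $\alpha_0$, gives $\sigma'$ with
\[
|\sigma'|\le C(E+r^\alpha),\qquad|Y-\sigma'Z|\le C\theta^{\alpha_0}(E+r^\alpha)Z\quad\text{in }B_{\theta r}^+.
\]
Once $r$ is small in terms of $\theta$, we have $Z\le2\theta r$ in $B^+_{\theta r}$. There
\[
\frac{|u-(\sigma+\sigma')z|}{\theta r}\le C\big(\theta^{\alpha_0}+\theta^{-1}r^\alpha\big)E+C\theta^{-1}(1+|\sigma|)r^\alpha.
\]

Fix $\theta$, and then $r_1\le r_0$, so that the coefficient of $E$ is at most $1/2$ for $r\le r_1$. Start from $\sigma_1=0$ and $E_1=K/r_1$, and put $r_{k+1}=\theta r_k$. As long as $r_k\ge\e$ we obtain
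\[
E_{k+1}\le\tfrac12E_k+C_0(1+|\sigma_k|)r_k^\alpha,\qquad|\sigma_{k+1}-\sigma_k|\le C_0(E_k+r_k^\alpha).
\]
The quantity $1+|\sigma_k|+2C_0E_k$ grows at each step by a factor of at most $1+Cr_k^\alpha$, so it stays bounded. It follows that $E_k+|\sigma_{k+1}-\sigma_k|\le Cr_k^\gamma$ for some $\gamma>0$. We take for $\sigma$ the last $\sigma_k$, or their limit if $\e=0$.
\end{proof}

\subsection{Estimates for the planar problem}

\begin{proof}[Proof of Lemma~\ref{basic}]
The function $v$ solves the equation for $b(P+\cdot)-b(P)$, which is monotone and Lipschitz with the constants of $b$. Existence follows by solving in periodic strips, and uniqueness follows from the maximum principle. By Harnack's inequality and periodicity, the oscillation of $v$ on $\{z\ge R\}$ drops by a fixed factor when $R$ increases by one; compare \cite[Section 5.2]{FZ}. This gives the exponential rate in $(i)$. The dependence on $h$ and the homogeneity follow from comparison and uniqueness. Continuity in $(b,P)$ follows from compactness, uniqueness and the uniform rate.

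For $(ii)$, difference quotients give $w\in H^2_{loc}\cap C^1$. In polar coordinates, $b$ is the radius times a Lipschitz function of the angle. The chain rule for Lipschitz functions of one variable gives
\[
\partial_ib(\nabla w)=A\,\partial_i\nabla w\quad\text{almost everywhere},
\]
where $A=Db(\nabla w)$ whenever $b$ is differentiable at $\nabla w$. At the other points, either $\nabla w=0$ or its angle lies in a fixed null set. In the first case $D^2w=0$ almost everywhere, and we take $A=\lambda I$. In the second case $\partial_i\nabla w$ is almost everywhere parallel to $\nabla w$, and we take \eqref{matrix} with $e=\nabla w$ and $j=b(\nabla w)$. In all cases $A\nabla w=b(\nabla w)$. The other two identities follow by expanding the equation and by differentiating it in $x$.

For $(iii)$, mollify $b$. The equation becomes a uniformly elliptic non-divergence form equation in two variables. The interior and boundary $C^{1,\alpha}$ estimates of \cite[Section 12.2]{GT} depend only on the ellipticity, so they pass to the limit. The interior estimate and $(i)$ give the decay of $\nabla v$. Continuous dependence follows again by compactness and uniqueness.
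\end{proof}

\end{document}
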